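\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,titlesec}
\titleformat{\subsection}[runin]{\normalfont\large\bfseries}{\thesubsection.}{0.3em}{}[.]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem-de}[prop]{Lemma-Definition}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Res}{Res}
\def\kk{\Bbbk}
\def\low{{\rm low}}
\def\St{{\rm St}}
\def\calS{\mathcal S}
\def\calI{\mathcal I}
\def\calH{\mathcal H}
\def\calL{\mathcal L}
\def\calM{\mathcal M}
\def\calK{\mathcal K}
\def\sa{\mathsf a}
\def\sq{\mathsf q}
\def\sr{\mathsf r}
\def\bw{\mathbf w}
\def\bx{\mathbf x}
\def\by{\mathbf y}
\def\bz{\mathbf z}
\def\ep{\epsilon}

\begin{document}

\title{Frobenius splittings of maximal multiplicity\\ from lowest degree terms}
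\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Lakshmibai, Mehta and Parameswaran conjectured that, for a flag variety $X=G/P$ in characteristic $p>0$, the product $X\times X$ has a Frobenius splitting that vanishes with maximal multiplicity along the diagonal. We prove the conjecture for the orthogonal groups of every rank and in every odd characteristic. Together with the theorems of Lauritzen and Thomsen in types $A$ and $C$, this settles it for all classical groups in odd characteristic.

We first reduce the problem to a condition on a single lowest degree term on the big cell. We then verify the condition for an explicit product of minors and of $\frac{p-1}{2}$-th powers of quadratic forms in minors. As applications, the tangent bundle of every classical flag variety is Frobenius split in odd characteristic, and so is the blow-up of $X\times X$ along the diagonal.
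\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Background and motivation}
All varieties are over an algebraically closed field $\kk$ of characteristic $p>0$, and parabolic subgroups are reduced.

A Frobenius splitting of a smooth variety $Z$ may be viewed as a section of $\omega_Z^{1-p}$ \cite{MR}. Along a smooth subvariety of codimension $c$, this section vanishes to order at most $(p-1)c$. When equality holds, the splitting is said to have {\it maximal multiplicity} along the subvariety. The following conjecture was made by V. Lakshmibai, V. B. Mehta and A. J. Parameswaran in \cite[\S2.4]{LMP}; see also \cite[\S2.C]{BK}.

\medskip\noindent
{\bf The LMP conjecture.} {\it Let $G$ be semi-simple, $P$ a parabolic subgroup, and $X=G/P$. Then $X\times X$ has a Frobenius splitting with maximal multiplicity along the diagonal.}

\medskip
The original motivation was Wahl's conjecture on Gaussian maps \cite{Wahl}, which Kumar proved in characteristic zero \cite{Kumar}. The LMP conjecture has been established for Grassmannians \cite{MP}, for the Grassmannians of maximal isotropic subspaces \cite{LRS}, and for minuscule and cominuscule $G/P$ \cite{BL, Perrin}. For arbitrary $P$, it was proved in type $A$ by Lauritzen and Thomsen \cite{LT} and in type $C$ by Thomsen \cite{Th}. Hague \cite{Hague} restated it in terms of a PBW filtration and treated type $G_2$ for $p\geq 11$. To our knowledge it has remained open for the full flag variety of ${\rm SO}_N$ for every $N\geq 7$.

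Our terminology comes from the work of Yanpeng Li, Yu Li and Jiang-Hua Lu on integrable systems \cite{LLL}. They replace a system $\Phi=\{\varphi_1,\dots,\varphi_d\}$ of functions by its {\it lowest degree terms} at a point. They then control the result by one object, the lowest degree term of the log-volume form
\[
\mu_\Phi=d\log\varphi_1\wedge\cdots\wedge d\log\varphi_d .
\]
The inverse of a splitting plays the role of $\mu_\Phi^{p-1}$, and maximal multiplicity at a point says that its lowest degree term has degree $0$.

Cluster systems do not reach this degree. Over $\mathbb C$, it is shown in \cite{LLL} that for a log-canonical system, $\deg(\mu_\Phi^\low)$ is at least half the rank of the linearized Poisson structure. For the standard cluster structure on the big cell it equals $\frac12(\ell(w_0)-\dim\ker(1+w_0))$. In the language of lowest degree terms, we ask the following.

\medskip\noindent
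{\bf Question.} Is there a system of functions on the big cell of $G/B$ whose log-volume form has a lowest degree term of degree $0$, and from which one can build a splitting of $G/B\times G/B$?

\subsection{The general theory}
Let $Z$ be a smooth variety of dimension $d$, let $z\in Z$, and let $\sigma$ be a non-zero section of a line bundle on $Z$. The lowest degree term $\sigma^\low$ of $\sigma$ at $z$ is a homogeneous polynomial on $T_zZ$, well defined up to a non-zero scalar.

\medskip\noindent
{\bf Definition A.} The section $\sigma$ {\it has Property $\calS$ at $z$} if $\sigma^\low$ has degree $(p-1)d$ and contains the monomial $(t_1\cdots t_d)^{p-1}$, where $t_1,\dots,t_d$ are linear coordinates on $T_zZ$.

\medskip
Let $G$ be simply connected and semi-simple, with Borel subgroup $B=TU$ and flag variety $X$. Let $o\in X$ be the $T$-fixed point in the open $U$-orbit, and let $\dot w_0\in G$ represent the longest element of the Weyl group. The group $G$ acts diagonally on $X\times X$. The next result reduces the LMP conjecture to a computation at one point of one fiber.

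\medskip\noindent
{\bf Theorem A} (Theorem \ref{thm:criterion}). {\it Let $\sigma_1$ and $\sigma_2$ be $U$-invariant sections of weight $(p-1)\rho$ of two line bundles on $X\times X$ whose tensor product is $\omega_{X\times X}^{1-p}$. Suppose that the restriction of $\sigma_1\sigma_2$ to $\{o\}\times X$ has Property $\calS$ at $o$. Then $\sigma_1\cdot(\dot w_0\sigma_2)$ is, up to a non-zero scalar, a $B$-canonical splitting of $X\times X$ with maximal multiplicity along the diagonal.}

\medskip
The proof rests on the well-known description of splittings by the tensor square of the Steinberg module (see \cite{Mathieu, LT97, KLT} and \cite[\S2.3]{BK}).

\subsection{The orthogonal groups}
Let $p$ be odd and let $X$ be the full flag variety of an orthogonal space $V$ of dimension $N\geq3$. Given two isotropic flags with adapted bases $(e_j)$ and $(f_j)$, set
\[
\bw_j=e_1\wedge f_1\wedge\cdots\wedge e_j\wedge f_j\in\wedge^{2j}V,\qquad 1\leq j\leq m:=\lfloor (N-1)/2\rfloor .
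\]
Interlacing two flags in this way is the idea behind \cite{LT, Th}, where minors of both even and odd size are multiplied together. For an orthogonal group, the product of the minors of sizes $2,\dots,N-1$ has too large a degree on one factor of $X\times X$.

We use only the even-size vectors $\bw_j$, and we replace the minors of odd size by {\it square roots of quadratic forms}. In \S\ref{s:semi} we define a linear form $\sa$ and two quadratic forms $\sq$ and $\sr$ on the exterior powers of $V$, all of them $U$-invariant. Put
\begin{equation}\label{eq:Pj}
\sigma=\prod_{j=1}^m P_j(\bw_j)^{\frac{p-1}2},\qquad
P_j=\begin{cases}
\sa^2\sq, & 4j<N,\\
\sq\,\sr, & 4j=N,\\
\sa^2\sr, & N<4j<2N-2,\\
\sa^2, & 4j=2N-2.
\end{cases}
\end{equation}

\medskip\noindent
{\bf Theorem B} (Lemma \ref{lem:factor}, Proposition \ref{prop:S} and Theorem \ref{thm:main}). {\it The section $\sigma$ has an explicit factorization $\sigma=\sigma_1\sigma_2$ that satisfies the hypotheses of Theorem A. Consequently, the LMP conjecture holds for the full flag variety of ${\rm SO}_N$, for every $N\geq3$ and every odd $p$.}

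\medskip
The proof is an induction from $N-2$ to $N$. We take the lowest degree term of $\sigma$ along the locus where the two flags begin with the same line. The coefficient we need is then computed like a block triangular Jacobian, and it turns out to be the section \eqref{eq:Pj} for $N-2$.

\subsection{Applications}
Cotangent bundles of flag varieties are split in good characteristic by \cite{KLT}. Part 2) below is the counterpart for tangent bundles.

\medskip\noindent
{\bf Theorem C} (Theorems \ref{thm:classical} and \ref{thm:good}). {\it Let $p$ be odd, let $G$ be semi-simple with all simple factors of classical type, and let $X=G/P$ for any parabolic subgroup $P$.

1) The LMP conjecture holds for $X$.

2) The blow-up of $X\times X$ along the diagonal is split compatibly with the exceptional divisor, and the tangent bundle of $X$ is split.

3) Let $G={\rm Spin}_N$ and $P=B$, and let $k\geq0$. The sections of any line bundle on $X\times X$ that vanish to order at least $k$ along the diagonal form a $G$-module with a good filtration.}

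\medskip
The new cases of 1) and 2) are those involving types $B$ and $D$. The exponent $\frac{p-1}{2}$ is essential to our construction, so we prove nothing about the orthogonal groups for $p=2$. We also do not treat the exceptional groups.

\section{Lowest degree terms and Frobenius splittings}

\subsection{The residue of a homogeneous polynomial}
Let $K$ be any field of characteristic $p$, and let $Y$ be a $K$-vector space with basis $b=(b_1,\dots,b_d)$. For $f\in S^{(p-1)d}Y^*$, define
\[
\Res_b(f)=\text{the coefficient of }(t_1\cdots t_d)^{p-1}\text{ in }f(t_1b_1+\cdots+t_db_d).
\]
The following properties are standard, and we include the short proofs.

\begin{lem}\label{lem:res}
1) For $g\in{\rm GL}(Y)$ one has $\Res_{gb}=\det(g)^{p-1}\Res_b$. Thus $\Res$ is a canonical linear map $S^{(p-1)d}Y^*\to(\det Y^*)^{\otimes(p-1)}$.

2) Divide $b$ into consecutive blocks $b^{(1)},\dots,b^{(s)}$ of sizes $d_1,\dots,d_s$. Let $Y_j$ be the span of the first $j$ blocks, with $Y_0=0$. If $F_j\in S^{(p-1)d_j}(Y/Y_{j-1})^*$ for each $j$, then
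\[
\Res_b(F_1\cdots F_s)=\prod_{j=1}^s\Res_{b^{(j)}}\bigl(F_j|_{{\rm Span}(b^{(j)})}\bigr).
\]

3) If $d=2$, $l\in Y^*$ and $f\in S^{p-1}Y^*$, then $\Res_b(l^{p-1}f)=f\bigl(l(b_1)b_2-l(b_2)b_1\bigr)$.
\end{lem}

\begin{proof}
1) The ideal $(t_1^p,\dots,t_d^p)$ is generated by the $p$-th powers of all linear forms, so it is stable under ${\rm GL}(Y)$. In degree $(p-1)d$, the quotient by this ideal is the line spanned by $(t_1\cdots t_d)^{p-1}$. The algebraic group ${\rm GL}(Y)$ acts on this line by a power of the determinant, and the exponent is read off from the diagonal matrices.

2) The variables of the first block occur only in $F_1$. The monomial $(t_1\cdots t_d)^{p-1}$ has degree $(p-1)d_1=\deg F_1$ in these variables. Hence only the terms of $F_1$ that involve no other variable can contribute. Now use induction on $s$.

3) Under a change of basis, both sides are multiplied by the $(p-1)$-th power of the determinant. If $l\neq0$ we may therefore assume that $l=t_1$, and then both sides equal $f(b_2)$. If $l=0$, both sides vanish.
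\end{proof}

\subsection{Property $\calS$}
We recall the notion of lowest degree term from \cite[\S2.3]{LLL}. Let $Z$ be smooth of dimension $d$, and let $\sigma\neq0$ be a section of a line bundle on $Z$. Trivialize the bundle near $z\in Z$, and let $e$ be the order of vanishing of $\sigma$ at $z$. The {\it lowest degree term} $\sigma^\low$ is the class of $\sigma$ in $\mathfrak m_z^e/\mathfrak m_z^{e+1}=S^eT_z^*Z$.

\begin{defn}
The section $\sigma$ has {\it Property $\calS$} at $z$ if $e=(p-1)d$ and $\Res(\sigma^\low)\neq0$.
\end{defn}

By Lemma \ref{lem:res}, this agrees with Definition A and does not depend on any choice.

\begin{rem}
Suppose that $\sigma=(\varphi_1\cdots\varphi_d)^{p-1}$, where the $\varphi_i$ vanish at $z$ and have linear lowest degree terms. Then $\Res(\sigma^\low)$ is the $(p-1)$-th power of the Jacobian of $\varphi_1^\low,\dots,\varphi_d^\low$. In this case Property $\calS$ is the independence of lowest degree terms that is studied in \cite{LLL}.
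\end{rem}

We will use the criterion of Mehta and Ramanathan (\cite{MR}, \cite[Theorem 1.3.8]{BK}). Let $Z$ be smooth, complete and irreducible, with local coordinates $t_1,\dots,t_d$ centered at some point. A global section $f\cdot(dt_1\wedge\cdots\wedge dt_d)^{1-p}$ of $\omega_Z^{1-p}$ is a non-zero multiple of a splitting if and only if $(t_1\cdots t_d)^{p-1}$ occurs in the Taylor expansion of $f$.

\subsection{Lowest degree terms along the diagonal}
Let $X$ be a smooth irreducible projective variety of dimension $d$, and let $\calI$ be the ideal sheaf of the diagonal in $X\times X$. For a line bundle $\calM$ on $X\times X$, set
\[
\calH_k(\calM)=H^0(X\times X,\;\calI^k\otimes\calM),\qquad
\calH=\calH_{(p-1)d}\bigl(\omega_{X\times X}^{1-p}\bigr).
\]
Identify $\calI^k/\calI^{k+1}$ with $S^k\Omega_X$. Each $\sigma\in\calH_k(\calM)$ then gives a section of $S^k\Omega_X\otimes\calM|_X$. Its value at $x\in X$ is the term of degree $k$ of $\sigma|_{\{x\}\times X}$ at $x$. Applying $\Res$ in each fiber, we obtain a linear map
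\[
\Theta:\;\;\calH\longrightarrow H^0\bigl(X,\;S^{(p-1)d}\Omega_X\otimes\omega_X^{2(1-p)}\bigr)\longrightarrow H^0\bigl(X,\;\omega_X^{1-p}\bigr),
\]
which commutes with the automorphisms of $X$.

\begin{lem}\label{lem:Theta}
If $\sigma\in\calH$ and $\Theta(\sigma)$ is a non-zero multiple of a splitting of $X$, then $\sigma$ is a non-zero multiple of a splitting of $X\times X$ with maximal multiplicity along the diagonal.
\end{lem}

\begin{proof}
Let $y=(y_1,\dots,y_d)$ be local coordinates centered at $x\in X$, and let $y'$ be their copy on the second factor. Then $y$ and $t=y'-y$ are local coordinates at $(x,x)$, and $\calI$ is locally generated by the $t_i$. Write
\[
\sigma=f(y,t)\,(dy\wedge dt)^{1-p}.
\]
Then $\Theta(\sigma)=f_0(y)(dy)^{1-p}$, where $f_0$ is the coefficient of $(t_1\cdots t_d)^{p-1}$ in $f$. By hypothesis $(y_1\cdots y_d)^{p-1}$ occurs in $f_0$, so the Mehta--Ramanathan criterion applies to $\sigma$. The order of $\sigma$ along the diagonal is exactly $(p-1)d$, because $\sigma\in\calH$ and $f_0\neq0$.
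\end{proof}

\subsection{From one fiber to $X\times X$}
Let now $G$, $B=TU$, $X$, $o$ and $\dot w_0$ be as in the introduction, and let $d=\dim X$. The positive roots are the roots of $U$, and $\rho$ is half their sum. Every line bundle on $X$ or on $X\times X$ has a unique $G$-linearization.

Write $\nabla(\lambda)$ for the induced module of highest weight $\lambda$, so that $H^0(X,\omega_X^{1-p})=\nabla(2(p-1)\rho)$. Let $\St=\nabla((p-1)\rho)$ be the Steinberg module, with highest weight vector $s_+$ and lowest weight vector $s_-=\dot w_0s_+$. We need three known facts.

\smallskip
(St1) The module $\St$ is simple, and it is also the Weyl module of highest weight $(p-1)\rho$. Hence every $U$-invariant vector of weight $(p-1)\rho$ in a rational $G$-module $M$ is the image of $s_+$ under a $G$-homomorphism $\St\to M$ \cite[II.2.13, II.3.18]{Jantzen}.

(St2) Every $G$-homomorphism $\St\otimes\St\to\nabla(2(p-1)\rho)$ is a scalar multiple of the multiplication of sections. This follows from Frobenius reciprocity, since the weight $2(p-1)\rho$ has multiplicity one in $\St\otimes\St$.

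(St3) The product $s_+s_-$ is a non-zero multiple of a splitting of $X$ \cite[Theorem 2.3.1]{BK}.

\smallskip
Recall also that a splitting of a smooth $G$-variety $Z$ is {\it $B$-canonical} if it is the image of $s_+\otimes s_-$ under a $B$-homomorphism $\kk s_+\otimes\St\to H^0(Z,\omega_Z^{1-p})$ \cite[Lemma 4.1.6]{BK}.

\begin{thm}\label{thm:criterion}
Let $\calM_1\otimes\calM_2=\omega_{X\times X}^{1-p}$, and for $i=1,2$ let $\sigma_i\in H^0(X\times X,\calM_i)$ be $U$-invariant of weight $(p-1)\rho$. Suppose that $(\sigma_1\sigma_2)|_{\{o\}\times X}$ has Property $\calS$ at $o$.

Then $\sigma_1\cdot(\dot w_0\sigma_2)$ is the image of $s_+\otimes s_-$ under a $G$-homomorphism $\St\otimes\St\to\calH$. Up to a non-zero scalar, it is a $B$-canonical splitting of $X\times X$ with maximal multiplicity along the diagonal.
\end{thm}

\begin{proof}
Let $k_i$ be the order of $\sigma_i$ along the diagonal. The image of $\sigma_i$ in $H^0(X,S^{k_i}\Omega_X\otimes\calM_i|_X)$ is non-zero and $U$-invariant. As $Uo$ is dense in $X$, this image does not vanish at $o$. So $k_i$ is also the order of $\sigma_i|_{\{o\}\times X}$ at $o$. Property $\calS$ now gives
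\[
k_1+k_2=(p-1)d\qquad\text{and}\qquad\Theta(\sigma_1\sigma_2)(o)\neq0 .
\]
The spaces $\calH_{k_i}(\calM_i)$ are $G$-modules. By (St1), there are $G$-homomorphisms $\St\to\calH_{k_i}(\calM_i)$ that send $s_+$ to $\sigma_i$. Their product is a $G$-homomorphism $\psi:\St\otimes\St\to\calH$ with
\[
\psi(s_+\otimes s_+)=\sigma_1\sigma_2,\qquad \psi(s_+\otimes s_-)=\sigma_1\cdot(\dot w_0\sigma_2).
\]
The first identity shows that $\Theta\circ\psi\neq0$. By (St2), $\Theta\circ\psi$ is $c$ times the multiplication map for some $c\in\kk^\times$. The second identity then gives $\Theta(\sigma_1\cdot(\dot w_0\sigma_2))=c\,s_+s_-$, and we conclude by (St3) and Lemma \ref{lem:Theta}.
\end{proof}

\section{Semi-invariants on exterior powers}\label{s:semi}

\subsection{Notation}
From now on $p$ is odd and $h=\frac{p-1}2$. Let $V$ have a basis $\ep_1,\dots,\ep_N$, with dual basis $\xi_1,\dots,\xi_N$. Set $\bar r=N+1-r$, and give $V$ the symmetric bilinear form $\langle\ep_r,\ep_s\rangle=\delta_{s,\bar r}$. Put
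\[
n=\lfloor N/2\rfloor,\qquad m=\lfloor (N-1)/2\rfloor .
\]
Let $G={\rm Spin}(V)$. Take for $T$ the maximal torus that acts by diagonal matrices, and for $U$ the maximal unipotent subgroup that acts by {\it lower} triangular matrices.

Let $\varepsilon_r$ be the weight of $\xi_r$, so that $\varepsilon_{\bar r}=-\varepsilon_r$. For $0\leq k\leq N$, the form $\xi_{[1,k]}=\xi_1\wedge\cdots\wedge\xi_k$ is $U$-invariant of weight $\varpi_k=\varepsilon_1+\cdots+\varepsilon_k$. One has $\varpi_{N-k}=\varpi_k$ and
\begin{equation}\label{eq:rho}
\rho=\begin{cases}\varpi_1+\cdots+\varpi_{n-1},& N=2n,\\
\varpi_1+\cdots+\varpi_{n-1}+\frac12\varpi_n,& N=2n+1.\end{cases}
\end{equation}
We write $\iota_r$ for the contraction of forms with $\ep_r$.

Let $V'={\rm Span}(\ep_2,\dots,\ep_{N-1})$, with basis $\ep'_r=\ep_{r+1}$. It is a space of the same kind, of dimension $N'=N-2$, and objects attached to it will carry a prime.

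\subsection{The polynomials $\sa$, $\sq$ and $\sr$}

\begin{lem-de}\label{lem:aqr}
For $\by\in\wedge^kV$, set
\begin{align*}
\sa(\by)&=\xi_{[1,k]}(\by), && 0\leq k\leq N,\\
\sq(\by)&=\sum_{r=1}^N(\xi_{[1,k-1]}\wedge\xi_r)(\by)\;(\xi_{[1,k-1]}\wedge\xi_{\bar r})(\by), && 1\leq k\leq N,\\
\sr(\by)&=\sum_{r=1}^N(\iota_r\xi_{[1,k+1]})(\by)\;(\iota_{\bar r}\xi_{[1,k+1]})(\by), && 0\leq k\leq N-1.
\end{align*}
These polynomials on $\wedge^kV$ are $U$-invariant, of respective weights $\varpi_k$, $2\varpi_{k-1}$ and $2\varpi_{k+1}$.
\end{lem-de}

\begin{proof}
The tensors $\sum_r\xi_r\otimes\xi_{\bar r}$ and $\sum_r\ep_r\otimes\ep_{\bar r}$ are $G$-invariant, and each $\xi_{[1,l]}$ is $U$-invariant of weight $\varpi_l$.
\end{proof}

Only the indices with $r,\bar r\geq k$ contribute to $\sq$, and only those with $r,\bar r\leq k+1$ contribute to $\sr$. In the middle degrees the two quadratic forms therefore factor.

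\begin{lem}\label{lem:middle}
1) If $N=2n$, then on $\wedge^nV$ one has $\sq=-\sr=2\,\sa\,\sa_-$, where $\sa_-=\xi_{[1,n-1]}\wedge\xi_{n+1}$.

2) If $N=2n+1$, then $\sq=\sa^2$ on $\wedge^{n+1}V$, and $\sr=\sa^2$ on $\wedge^nV$.
\end{lem}

\begin{proof}
In 1) only $r=n$ and $r=n+1$ contribute, and
\[
\iota_n\xi_{[1,n+1]}=(-1)^{n-1}\sa_-,\qquad \iota_{n+1}\xi_{[1,n+1]}=(-1)^n\sa .
\]
In 2) only $r=\bar r=n+1$ contributes.
\end{proof}

\begin{lem}\label{lem:restrict}
Let $2\leq k\leq N-1$ and $\by\in\wedge^{k-1}V'$. Then $\sa(\ep_1\wedge\by)=\sa'(\by)$ and $\sq(\ep_1\wedge\by)=\sq'(\by)$. If $k\leq N-2$, then also $\sr(\ep_1\wedge\by)=\sr'(\by)$.
\end{lem}

\begin{proof}
In the stated ranges, the terms with $r=1$ or $r=N$ in $\sq$ and $\sr$ vanish. Every remaining form is $\xi_1\wedge\beta$ in the case of $\sa$ and $\sq$, and $-\xi_1\wedge\beta$ in the case of $\sr$, where $\beta$ is the corresponding form for $V'$.
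\end{proof}

\subsection{Residues on a plane}
The next computation drives the induction. Let $K$ be a field containing $\kk$, and write $V_K=V\otimes K$.

\begin{prop}\label{prop:plane}
Let $1\leq k\leq N-1$, let $\bx\in\wedge^{k-1}V_K$ be decomposable, and let $b_1,b_2\in V_K$. Put
\[
\by=(t_1b_1+t_2b_2)\wedge\bx,\qquad \bz=b_1\wedge b_2\wedge\bx .
\]
Let $\Res$ denote the coefficient of $(t_1t_2)^{p-1}$. Then
\begin{align}
\Res\,\bigl(\sa(\by)^2\sq(\by)\bigr)^h&=\bigl(\sa(\bx)^2\,\sq(\bz)\bigr)^h,\label{eq:R1}\\
\Res\,\bigl(\sa(\by)^2\sr(\by)\bigr)^h&=\bigl(\sr(\bx)\,\sa(\bz)^2\bigr)^h,\label{eq:R2}\\
\Res\,\bigl(\sq(\by)\,\sr(\by)\bigr)^h&=\bigl(-\sa(\bx)^2\,\sa(\bz)^2\bigr)^h\qquad\text{if }N=2k.\label{eq:R3}
\end{align}
\end{prop}

\begin{proof}
Set $\by_0=\bigl(\sa(b_1\wedge\bx)\,b_2-\sa(b_2\wedge\bx)\,b_1\bigr)\wedge\bx$, and note that $\sa(\by_0)=0$. By part 3) of Lemma \ref{lem:res}, every homogeneous polynomial $f$ of degree $p-1$ on $\wedge^kV_K$ satisfies
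\begin{equation}\label{eq:y0}
\Res\bigl(\sa(\by)^{p-1}f(\by)\bigr)=f(\by_0).
\end{equation}

To evaluate forms on $\by_0$ we use the Desnanot--Jacobi identity. For a decomposable $(k-1)$-form $\gamma$ and covectors $\eta,\eta'$, it reads
\[
(\eta\wedge\gamma)(b_1\wedge\bx)\,(\eta'\wedge\gamma)(b_2\wedge\bx)-(\eta\wedge\gamma)(b_2\wedge\bx)\,(\eta'\wedge\gamma)(b_1\wedge\bx)=\gamma(\bx)\,(\eta\wedge\eta'\wedge\gamma)(\bz).
\]
Take $\gamma=\iota_s\xi_{[1,k]}$ and $\eta=\xi_s$ with $s\leq k$, so that $\eta\wedge\gamma=\xi_{[1,k]}$. The identity becomes
\[
(\eta'\wedge\gamma)(\by_0)=-\gamma(\bx)\,(\eta'\wedge\xi_{[1,k]})(\bz).
\]
The choices $(s,\eta')=(k,\xi_r)$ and $(s,\eta')=(r,\xi_{k+1})$ give, respectively,
\begin{align}
(\xi_{[1,k-1]}\wedge\xi_r)(\by_0)&=\pm\,\sa(\bx)\,(\xi_{[1,k]}\wedge\xi_r)(\bz),\label{eq:DJ1}\\
(\iota_r\xi_{[1,k+1]})(\by_0)&=\pm\,(\iota_r\xi_{[1,k]})(\bx)\,\sa(\bz),\label{eq:DJ2}
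\end{align}
with signs that depend only on $k$. We derived \eqref{eq:DJ2} for $r\leq k$. It also holds for $r>k$, since both sides then vanish; for $r=k+1$ this is because $\sa(\by_0)=0$.

Multiplying the identities for $r$ and $\bar r$ and summing over $r$, we get
\[
\sq(\by_0)=\sa(\bx)^2\,\sq(\bz),\qquad \sr(\by_0)=\sr(\bx)\,\sa(\bz)^2 .
\]
Now \eqref{eq:R1} and \eqref{eq:R2} follow from \eqref{eq:y0} with $f=\sq^h$ and $f=\sr^h$.

Finally let $N=2k$. Since $4^h=1$, Lemma \ref{lem:middle} gives $(\sq\,\sr)^h=(-1)^h\sa^{p-1}\sa_-^{p-1}$. By \eqref{eq:DJ1} with $r=k+1$, we have $\sa_-(\by_0)=\pm\sa(\bx)\sa(\bz)$. So \eqref{eq:R3} also follows from \eqref{eq:y0}.
\end{proof}

\section{The orthogonal flag variety}

\subsection{The sections $\sigma$, $\sigma_1$ and $\sigma_2$}
Let $N\geq3$. The flag variety $X$ of $G$ is the variety of isotropic flags $E_1\subset\cdots\subset E_m$ with $\dim E_j=j$. The point $o$ is the flag with $E_j={\rm Span}(\ep_1,\dots,\ep_j)$.

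Set $a_j=2$ for $1\leq j\leq m$, except that $a_m=1$ when $N$ is odd. Then
\begin{equation}\label{eq:count}
\sum_{j=1}^m a_j=N-2,\qquad \sum_{j=1}^m j\,a_j=\dim X=:d,\qquad \sum_{j=1}^ma_j\varpi_j=2\rho .
\end{equation}
Write the points of $X\times X$ as pairs of flags $(E,F)$, and let $\calL_j=\det E_j^*\boxtimes\det F_j^*$. By \eqref{eq:count},
\[
\omega_{X\times X}^{-1}=\calL_1^{a_1}\otimes\cdots\otimes\calL_m^{a_m}.
\]
The vector $\bw_j=e_1\wedge f_1\wedge\cdots\wedge e_j\wedge f_j$ is a $G$-invariant section of $\wedge^{2j}V\otimes\calL_j$. The polynomial $P_j$ in \eqref{eq:Pj} has degree $2a_j$. Hence
\[
\sigma=\prod_{j=1}^mP_j(\bw_j)^h\;\in\; H^0\bigl(X\times X,\;\omega_{X\times X}^{1-p}\bigr).
\]

It is convenient to index the factors of $\sigma$ by their weights. For $1\leq k\leq N-1$ with $2k\neq N$, define
\begin{equation}\label{eq:gk}
g_k=\begin{cases}
\sa(\bw_{k/2})^2,& k\text{ even},\\
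\sq(\bw_{(k+1)/2}),& k\text{ odd},\;2k<N,\\
\sr(\bw_{(k-1)/2}),& k\text{ odd},\;2k>N.
\end{cases}
\end{equation}
By Lemma-Definition \ref{lem:aqr}, $g_k$ is $U$-invariant of weight $2\varpi_k$. When $N=2n+1$, Lemma \ref{lem:middle} gives
\begin{equation}\label{eq:gn}
g_n=g_{n+1}=\beta^2,\qquad\text{where }\beta=\sa(\bw_{\lceil n/2\rceil})\text{ has weight }\varpi_n .
\end{equation}

Comparing \eqref{eq:Pj} with \eqref{eq:gk}, we see that $P_j(\bw_j)=\prod_{k\in\calK_j}g_k$, where in the four cases of \eqref{eq:Pj}, in order,
\begin{equation}\label{eq:Kj}
\calK_j=\{2j-1,\,2j\},\qquad\{2j-1,\,2j+1\},\qquad\{2j,\,2j+1\},\qquad\{2j\}.
\end{equation}
The sets $\calK_j$ are disjoint, and their union is $[1,N-1]$ with one index $k_0$ removed. If $N$ is even then $k_0=n$, and if $N$ is odd then $k_0$ is the odd one of $n$ and $n+1$. Thus
\begin{equation}\label{eq:sigma}
\sigma=\prod_{1\leq k\leq N-1,\;k\neq k_0}g_k^h .
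\end{equation}
For odd $N$, by \eqref{eq:gn}, the product \eqref{eq:sigma} is the same whichever of $n$ and $n+1$ is omitted.

\begin{lem}\label{lem:factor}
Let $\beta$ be as in \eqref{eq:gn} if $N$ is odd, and let $\beta=1$ if $N$ is even. Set
\[
\sigma_1=\beta^h\prod_{k=1}^{n-1}g_k^h,\qquad\sigma_2=\beta^h\prod_{k=1}^{n-1}g_{N-k}^h .
\]
Then $\sigma=\sigma_1\sigma_2$, and both $\sigma_1$ and $\sigma_2$ are $U$-invariant of weight $(p-1)\rho$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:gn} and \eqref{eq:sigma}. The second follows from \eqref{eq:rho} and $\varpi_{N-k}=\varpi_k$.
\end{proof}

\subsection{Property $\calS$ of $\sigma$}
Identify $U$ with an open subset of $\{o\}\times X$ by $u\mapsto(o,uo)$. Trivialize the bundles $\calL_j$ there by taking $e_j=\ep_j$ and $f_j=u\ep_j$. Then $\bw_j$, $g_k$ and $\sigma$ become polynomial functions on $U$.

For $v=\sum_{r=2}^{N-1}v_r\ep_r\in V'$, let $u(v)\in U$ be the element that fixes $\ep_N$ and satisfies
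\[
u(v)\ep_1=\ep_1+v-\tfrac12\langle v,v\rangle\ep_N,\qquad u(v)w=w-\langle v,w\rangle\ep_N\qu\text{for }w\in V'.
\]
Every $u\in U$ is uniquely of the form $u=u(v)u'$ with $v\in V'$ and $u'\in U'$. We take as coordinates on $U$ the functions $v_2,\dots,v_{N-1}$, followed recursively by the coordinates of $u'$. This identifies $U$ with $\kk^d$ and the point $o$ with the origin. For $N\leq2$ the group $U$ is trivial, and we set $\sigma=1$.

\begin{prop}\label{prop:step}
Let $N\geq3$, and regard $\sigma$ as a polynomial in $v_2,\dots,v_{N-1}$ with coefficients in $\kk[U']$. Then the coefficient of $(v_2\cdots v_{N-1})^{p-1}$ in $\sigma$ is $\pm\sigma'$.
\end{prop}

\begin{proof}
{\it Step 1: the lowest degree term in $v$.} For $j\geq2$ we have $e_j=e'_{j-1}$ and $f_j=f'_{j-1}+O(v)$. Moreover $e_1\wedge f_1=\ep_1\wedge v+O(v^2)$. Setting $\bw'_0=1$, we get
\[
\bw_j=\ep_1\wedge v\wedge\bw'_{j-1}+O(v^2),\qquad1\leq j\leq m .
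\]
The section $\sigma$ is homogeneous in $(\bw_1,\dots,\bw_m)$, of total degree $(p-1)\sum_j a_j=(p-1)(N-2)$. This is exactly the degree of the monomial $(v_2\cdots v_{N-1})^{p-1}$, so the terms $O(v^2)$ do not contribute to its coefficient. The coefficient is therefore
\[
\Res_{(\ep_2,\dots,\ep_{N-1})}(Q_1\cdots Q_m),\qquad\text{where }Q_j(v)=P_j(\ep_1\wedge v\wedge\bw'_{j-1})^h .
\]
By Lemma \ref{lem:restrict}, $Q_j(v)$ is obtained from $P_j^h$ by replacing $\sa,\sq,\sr$ with $\sa',\sq',\sr'$ and evaluating at $v\wedge\bw'_{j-1}$. The lemma applies because $\sr$ occurs in $P_j$ only when $2j\leq N-2$.

\smallskip
{\it Step 2: block triangularity.} We work over $K=\kk(U')$. By induction on $N$ we have $\sigma'\neq0$, and hence $\bw'_{m-1}\neq0$. So the vectors $e'_1,f'_1,\dots,e'_{m-1},f'_{m-1}$ of $V'_K$ are linearly independent.

Put $b^{(j)}=(e'_j,f'_j)$ for $j<m$. Choose a last block $b^{(m)}$ of $a_m$ vectors so that the wedge product of all the blocks is $\ep_2\wedge\cdots\wedge\ep_{N-1}$. When $N$ is even, we denote this wedge product by $\bw'_m$, so that $\sa'(\bw'_m)=1$.

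The polynomial $Q_j$ is homogeneous of degree $(p-1)a_j$. It depends only on the class of $v$ modulo the span of $b^{(1)},\dots,b^{(j-1)}$. By parts 1) and 2) of Lemma \ref{lem:res}, our coefficient equals
\[
\prod_{j=1}^m R_j,\qquad\text{where }R_j=\Res_{b^{(j)}}\bigl(Q_j|_{{\rm Span}(b^{(j)})}\bigr).
\]

\smallskip
{\it Step 3: the blocks.} Set $g'_0=g'_{N'}=1$. When $a_j=2$, we apply Proposition \ref{prop:plane} to $V'$ with $k=2j-1$, $\bx=\bw'_{j-1}$ and $\bz=\bw'_j$. Note that $2k-N'=4j-N$. Using \eqref{eq:gk} for $V'$, we obtain
\begin{align*}
4j<N:&\quad R_j=\bigl(\sa'(\bw'_{j-1})^2\,\sq'(\bw'_j)\bigr)^h=(g'_{2j-2}\,g'_{2j-1})^h,\\
4j=N:&\quad R_j=\bigl(-\sa'(\bw'_{j-1})^2\,\sa'(\bw'_j)^2\bigr)^h=(-g'_{2j-2}\,g'_{2j})^h,\\
N<4j<2N-2:&\quad R_j=\bigl(\sr'(\bw'_{j-1})\,\sa'(\bw'_j)^2\bigr)^h=(g'_{2j-1}\,g'_{2j})^h .
\end{align*}
In the remaining case $2j=N-1$, the block $b^{(j)}$ is a single vector $b$, and
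\[
R_j=\sa'(b\wedge\bw'_{j-1})^{p-1}=1=(g'_{2j-1})^h .
\]
Comparing with \eqref{eq:Kj}, in all four cases we have $R_j=\pm\prod_{k\in\calK_j}(g'_{k-1})^h$. Hence
\[
\prod_{j=1}^mR_j=\pm\prod_{0\leq k\leq N',\;k\neq k_0-1}(g'_k)^h .
\]
If $N'\leq2$, this product is $\pm1=\pm\sigma'$. Suppose that $N'\geq3$. The omitted index $k_0-1$ equals $n'$ when $N$ is even, and it is one of $n'$ and $n'+1$ when $N$ is odd. By \eqref{eq:sigma} and \eqref{eq:gn} for $V'$, the product is again $\pm\sigma'$.
\end{proof}

\begin{prop}\label{prop:S}
The restriction of $\sigma$ to $\{o\}\times X$ has Property $\calS$ at $o$.
\end{prop}

\begin{proof}
In $\bw_j$ we may replace each $f_i$ by $f_i-e_i$, so $\bw_j$ vanishes to order at least $j$ at the origin. By \eqref{eq:count}, $\sigma$ vanishes there to order at least $(p-1)d$.

By Proposition \ref{prop:step} and induction on $N$, the $(p-1)$-th power of the product of all $d$ coordinates has coefficient $\pm1$ in $\sigma$. This monomial has degree $(p-1)d$, so it belongs to $\sigma^\low$.
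\end{proof}

Combining Lemma \ref{lem:factor}, Proposition \ref{prop:S} and Theorem \ref{thm:criterion}, we arrive at our main result.

\begin{thm}\label{thm:main}
Let $p$ be odd, let $N\geq3$, and let $X$ be the full flag variety of ${\rm Spin}_N$. A non-zero scalar multiple of $\sigma_1\cdot(\dot w_0\sigma_2)$ is a $B$-canonical Frobenius splitting of $X\times X$ with maximal multiplicity along the diagonal.
\end{thm}

\subsection{The lowest degree term as a product of minors}
Identify $T_oX$ with the space of strictly lower triangular matrices $x=(x_{rs})$ in $\mathfrak{so}(V)$. The lowest degree term of $\bw_j$ is
\[
\ep_1\wedge x\ep_1\wedge\cdots\wedge\ep_j\wedge x\ep_j .
\]
Its coordinates are signed minors of $x$ in the sense of \cite[\S3.3]{LLL}. For instance, up to a sign, $\sa(\bw_j)^\low$ is the minor of $x$ with rows $[j+1,2j]$ and columns $[1,j]$.

\begin{example}
Let $N=7$, which is the first new case, and put $D_{rs}=x_{r1}x_{s2}-x_{s1}x_{r2}$. Then
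\begin{align*}
\sigma^\low={}&\bigl(x_{21}\,D_{34}\,x_{52}\,(x_{42}x_{51}-x_{41}x_{52}-x_{43}x_{61})\bigr)^{p-1}\\
&\cdot\bigl(2x_{21}x_{61}+2x_{31}x_{51}+x_{41}^2\bigr)^h\,\bigl(2D_{34}D_{45}+D_{35}^2\bigr)^h .
\end{align*}
One can check Property $\calS$ directly by computing modulo the $p$-th powers of the nine coordinates. A factor $\varphi^{p-1}$ with $\varphi(0)=0$ allows us to reduce the other factors modulo $\varphi$.

Reduce first modulo $x_{21}$, $x_{52}$ and $D_{34}$. The last factor becomes $(x_{51}x_{32})^{p-1}$. Reducing next modulo $x_{51}$ and $x_{32}$ leaves
\[
(x_{21}x_{31}x_{41}x_{51}x_{61}x_{32}x_{42}x_{52}x_{43})^{p-1}.
\]
\end{example}

\section{Applications}

\subsection{Classical groups}
For a flag variety $X$ of dimension $d$, let $\pi:\widetilde Y\to X\times X$ be the blow-up along the diagonal, and let $D$ be its exceptional divisor.

\begin{thm}\label{thm:classical}
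Let $p$ be odd, let $G$ be semi-simple with all simple factors of type $A$, $B$, $C$ or $D$, and let $X=G/P$. Then $X\times X$ has a splitting with maximal multiplicity along the diagonal. Moreover, $\widetilde Y$ is split compatibly with $D$, and the tangent bundle $TX$ is split.
\end{thm}

\begin{proof}
Let first $P=B$. For simple $G$, the first claim is proved in \cite{LT} in type $A$, in \cite{Th} in type $C$, and in Theorem \ref{thm:main} in types $B$ and $D$. For general $G$, take the exterior product of the splittings for the simple factors. Both the multiplicities and the dimensions add.

For general $P$ we use \cite[Proposition 2.3]{LMP}. It concerns a proper morphism $f:Z\to Z_1$ of smooth varieties with $f_*\mathcal O_Z=\mathcal O_{Z_1}$, and a smooth subvariety $S\subset Z$ at some point of which $f$ is smooth. It states that a splitting of $Z$ with maximal multiplicity along $S$ induces a splitting of $Z_1$ with maximal multiplicity along the smooth locus of $f(S)$. We apply this to $G/B\times G/B\to G/P\times G/P$, with $S$ the diagonal.

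By \cite[\S2]{LT}, a splitting with maximal multiplicity along the diagonal extends to a graded splitting of the Rees algebra $\bigoplus_k\calI^k$ that preserves the ideal $\bigoplus_k\calI^{k+1}$. Taking Proj gives the claim about $\widetilde Y$ and $D$. The quotient algebra $\bigoplus_k\calI^k/\calI^{k+1}=S(\Omega_X)$ is then split as well, and its relative spectrum is $TX$.
\end{proof}

\subsection{Good filtrations}
Our splitting is canonical, and this gives information on tensor products of induced modules.

\begin{thm}\label{thm:good}
Let $p$ be odd, let $G={\rm Spin}_N$, and let $X=G/B$. For every line bundle $\calM$ on $X\times X$ and every $k\geq0$, the $G$-module $H^0(X\times X,\calI^k\otimes\calM)$ has a good filtration.
\end{thm}

\begin{proof}
One has $\omega_{\widetilde Y}=\pi^*\omega_{X\times X}\otimes\mathcal O((d-1)D)$. Hence $\calH$ is a $G$-submodule of $H^0(\widetilde Y,\omega_{\widetilde Y}^{1-p})$. The $G$-homomorphism $\St\otimes\St\to\calH$ of Theorem \ref{thm:criterion} then shows that the splitting of Theorem \ref{thm:main} lifts to a $B$-canonical splitting of $\widetilde Y$.

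By Mathieu's theorem (\cite{Mathieu}, \cite[Theorem 4.2.13]{BK}), if a $G$-variety has a $B$-canonical splitting, then the sections of every $G$-linearized line bundle on it form a module with a good filtration. Apply this to $\pi^*\calM\otimes\mathcal O(-kD)$, whose space of sections is $H^0(X\times X,\calI^k\otimes\calM)$.
\end{proof}

In particular, when $\nabla(\lambda)\otimes\nabla(\mu)$ is filtered by the order of vanishing along the diagonal, every term of the filtration has a good filtration.

\end{document}
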